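\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tot}[1]{\left\langle #1\right\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoA}{Theorem \ref{thm general}}
\newtheorem*{theoB}{Theorem \ref{thm balanced}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
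\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Slopes of semistable fibrations]{Slopes of semistable fibrations:\\ sharp bounds in terms of the gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider semistable fibrations of genus $g\geq n(n-1)/2$ whose generic fibre is a degree $n$ cover of the line with doubly transitive monodromy, for instance a simply branched cover. For every $n\geq3$ we prove a sharp lower bound for their slope, extending the known bounds for hyperelliptic and trigonal fibrations. We also prove the sharp bound $6-\frac{2}{n-1}-\frac{2n}{g}$ when the cover is balanced. The proofs combine the Hodge index theorem on the Galois closure with an inequality on the dual trees of the singular fibres.
\end{abstract}

\maketitle
\tableofcontents

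\section{Introduction}

\subsection{Overview}

The subject of this paper is the way the gonality of the fibres constrains the numerical invariants of a fibred surface. We work over $\CC$.

\para{Fibred surfaces and their slope.} Let $f:S\to B$ be a semistable fibration of genus $g\geq2$. Its basic invariants are $K_f^2=\omega_{S/B}^2$, the degree $\lambda$ of $f_*\omega_{S/B}$, and the number $\delta$ of nodes in the fibres. They are related by $12\lambda=K_f^2+\delta$. When $\lambda\neq0$, the quotient $K_f^2/\lambda$ is the \textit{slope} of $f$. M.~Cornalba and J.~Harris \cite{CH} and G.~Xiao \cite{X} proved that the slope is at least $4-4/g$. Only hyperelliptic fibrations reach this value.

\para{Slope and gonality.} One therefore expects better bounds for fibres of higher gonality. After work of K.~Konno \cite{Ko}, the semistable trigonal case was settled by Z.~Stankova-Frenkel \cite{S}. She found two sharp bounds: $\frac{24(g-1)}{5g+1}$ for all trigonal fibrations, and $5-\frac6g$ when $g$ is even and the generic fibre has Maroni invariant zero. The second bound was studied further in \cite{BS1}, \cite{FJ} and \cite{DP}. Fourgonal fibrations were considered by V.~Beorchia and F.~Zucconi \cite{BZ}, and X.~Lu and K.~Zuo \cite{LZ} obtained a lower bound that increases with the gonality.

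For gonality $n\geq4$, some hypothesis on the map to $\PP^1$ is needed, since there are bielliptic fibrations of slope $4$ in arbitrarily large genus. The two trigonal bounds then lead to two problems.
\begin{itemize}[label=$\circ$]
\item Find a sharp lower bound in terms of $g$ and $n$, once covers that factor are set aside.
\item Find the sharp bound when the fibres are general among $n$-gonal curves.
\end{itemize}
The lack of a sharp bound depending on the gonality is pointed out by M.~Cornalba and L.~Stoppino \cite{CS}, and is discussed by M.~A.~Barja and L.~Stoppino in \cite[Remark 3.6]{BS1} and \cite{BS2}. The second problem is the object of \cite[Conjecture 13.3]{S}.

\para{Admissible covers.} After a base change, a family of $n$-gonal curves becomes an admissible cover of a family of trees of rational curves, in the sense of J.~Harris and D.~Mumford \cite{HM}. Both $\lambda$ and $\delta$ are then governed by sums over the edges of the dual trees. For $\lambda$ this is the formula of A.~Kokotov, D.~Korotkin and P.~Zograf \cite{KKZ}, see also \cite{GK1}. Comparing these sums term by term is not enough: the edge that creates an ordinary node contributes in the same way as in a hyperelliptic family. One has to show that a complete family also contains many edges of other kinds.

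\para{The Hodge index theorem.} For trigonal curves, the Hodge index theorem on $S$ provides this information \cite{S}. For larger $n$, we obtain a second inequality from the surface that parametrizes pairs of points in a fibre of the cover. The Hodge index theorem was applied to fibre products of covers by V.~Kulikov \cite{Ku}, in his work on the Chisini conjecture. We work on the Galois closure, with divisors whose coefficients are functions on pairs of sheets. In this form, the contribution of an arbitrary singular fibre splits into explicit terms, one for each edge of its tree.

\subsection{Results}

We say that a cover $\varphi:C\to\PP^1$ of degree $n$ satisfies condition (T) if its monodromy group is doubly transitive or if $n$ is prime. Simply branched covers satisfy (T). For $n\leq8$, condition (T) just means that $\varphi$ does not factor.

\subsubsection{The general bound.} Our first result concerns the first problem.

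\begin{theoA}
Let $n\geq3$ and $g\geq n(n-1)/2$. Let $f$ be a semistable fibration of genus $g$ whose geometric generic fibre has a degree $n$ map to $\PP^1$ satisfying \textup{(T)}. Then
$$K_f^2\ \geq\ \frac{24(n-1)(g-1)}{2(2n-1)g+(n-1)(n-2)}\,\lambda .$$
\end{theoA}

For each $n$, equality is reached in the infinitely many genera $g=(n-1)(na-2)/2$, $a\geq2$, by fibrations whose generic fibre is simply branched and has gonality $n$. The constant tends to $6-\frac{6}{2n-1}$ as $g$ grows. It is not new as a number: M.~Enokizono \cite{E} found it for primitive cyclic covering fibrations, where the cover has an explicit equation.

\subsubsection{Balanced covers.} A cover is \textit{balanced} if $\varphi_*\cO_C/\cO_{\PP^1}$ is a sum of line bundles of the same degree. This forces $n-1$ to divide $g$, and in that case the general cover is balanced.

\begin{theoB}
In the situation of Theorem \ref{thm general}, assume that the cover is balanced. Then
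$$K_f^2\ \geq\ \left(6-\frac{2}{n-1}-\frac{2n}{g}\right)\lambda .$$
\end{theoB}

Pencils of curves on a smooth quadric give equality for every pair $(n,g)$ allowed in the statement.

For $n=3$, the two theorems are the bounds of Stankova-Frenkel. Neither theorem makes any assumption on how the cover degenerates in the singular fibres. Three cases are not treated here: fibrations that are not semistable, genera below $n(n-1)/2$, and covers of composite degree $n\geq9$ whose monodromy is primitive without being doubly transitive.

\subsection{Plan of the paper}

\begin{itemize}[label=-]
\item Section \ref{sec covers} fixes the notation for fibrations and covers, and recalls admissible models.
\item Section \ref{sec trees} introduces edges and blocks, and expresses the invariants in terms of them.
\item Section \ref{sec statements} states two positivity properties and the slope inequalities. They are proved in Section \ref{sec proofs}.
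\item Section \ref{sec examples} contains the families for which equality holds.
\end{itemize}

\section{Fibrations and covers}\label{sec covers}

\subsection{Semistable fibrations}

A \textit{semistable fibration} is a relatively minimal morphism $f:S\to B$ from a smooth projective surface onto a smooth projective curve, whose fibres are connected reduced nodal curves of genus $g\geq2$. A finite base change, followed by minimal resolution, multiplies $K_f^2$, $\lambda$ and $\delta$ by its degree. We may thus replace $B$ by a finite cover whenever this is convenient.

We also use families of nodal curves $\pi:\mathcal Y\to B$ with smooth generic fibre that are neither regular nor minimal. Near a node of a fibre, such a family has equation $uv=t^\ell$, and $\ell$ is the \textit{thickness} of the node. The surface $\mathcal Y$ is normal and $\QQ$-factorial. We write $\omega_{\mathcal Y}$ for its relative dualizing sheaf, $\lambda_{\mathcal Y}$ for the degree of $\pi_*\omega_{\mathcal Y}$, and $\delta_{\mathcal Y}$ for the sum of the thicknesses. The formulas of Noether and Riemann--Roch read
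\begin{equation}\label{eq RR}
12\lambda_{\mathcal Y}=\omega_{\mathcal Y}^2+\delta_{\mathcal Y},\qquad
\deg R\pi_*\cL=\tfrac12\,\cL\cdot(\cL-\omega_{\mathcal Y})+\lambda_{\mathcal Y},
\end{equation}
where $\cL$ is a line bundle. The number $\lambda_{\mathcal Y}$ only depends on the generic fibre.

\subsection{Monodromy and pairs of sheets}

Let $\varphi:C\to\PP^1$ be a cover of degree $n\geq3$ by a smooth connected curve of genus $g$, with monodromy group $G\subset\Sym_n$. Its branch divisor has degree
$$b=2g+2n-2.$$
Let $V$ be the space of real functions on the two-element subsets of $\{1,\dots,n\}$, with its standard scalar product. Define $M:V\to\RR^n$ by $(Mw)_x=\sum_{y\neq x}w(\{x,y\})$. There is an orthogonal $\Sym_n$-invariant decomposition
$$V=V_0\oplus V_1\oplus V_2,$$
where $V_0$ consists of the constant functions and $V_2=\ker M$. Let $\Pi_i$ be the projection onto $V_i$. The map $MM^T$ is multiplication by $n-2$ on vectors whose coordinates add up to zero. Hence, if $j$ is the sum of the values of $w$,
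\begin{equation}\label{eq projections}
|\Pi_0w|^2=\frac{2j^2}{n(n-1)},\qquad |\Pi_1w|^2=\frac{1}{n-2}\left(|Mw|^2-\frac{4j^2}{n}\right).
\end{equation}

Condition (T) is only used through the following lemma.

\begin{lem}\label{lem uniform}
Assume \textup{(T)}. Let $I\subset G$ be a cyclic subgroup. Let $w_I\in V$ take the value $2/m$ on the pairs contained in an $I$-orbit of size $m$, and the value $0$ on pairs contained in no orbit. Then the average of $w_I$ under $G$ is constant.
\end{lem}

\begin{proof}
This is clear if $G$ is doubly transitive. Otherwise $n$ is prime, and by Burnside's theorem \cite{DM}, $G$ is a group of affine transformations of $\FF_n$ containing the translations. If $I$ consists of translations, $w_I$ is constant. If not, we may assume that $I$ is a subgroup of $\FF_n^*$. For each $d\neq0$, there are then exactly $|I|-1$ elements $x$ such that $x$ and $x+d$ lie in the same orbit, and this orbit has size $|I|$. So the average of $w_I$ under translations is already constant.
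\end{proof}

\subsection{Admissible models}

From now on, $C$ is the geometric generic fibre of a semistable fibration $f$. Let $X\to\PP^1$ be the Galois closure of $\varphi$. We use the properness of the space of admissible $G$-covers \cite{HM}, \cite{ACV}. It provides, after a finite base change, families of nodal curves over $B$ and finite morphisms
$$\cX\longrightarrow\cC\xrightarrow{\ \varphi\ }\cP$$
that extend $X\to C\to\PP^1$ and have the following properties.
\begin{itemize}[label=-]
\item The group $G$ acts on $\cX$, with $\cP=\cX/G$ and $\cC=(\cX\times\{1,\dots,n\})/G$.
\item The branch points extend to disjoint sections of $\cP$ avoiding the nodes. Their preimages in $\cC$ and $\cX$ are disjoint unions of sections. Along each of these, the map to $\cP$ has the local form $(z,t)\mapsto(z^m,t)$.
\item Over a node $uv=t^\ell$ of $\cP$, the surfaces $\cC$ and $\cX$ have the local form $xy=t^{\ell/\mu}$, with $u=x^\mu$ and $v=y^\mu$.
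\item The maps are \'etale elsewhere.
\end{itemize}
Let $R\subset\cC$ be the sum of the ramification sections, with multiplicities $m-1$, and let $\Br=\varphi_*R$. The local forms give
\begin{equation}\label{eq hurwitz}
\omega_\cC=\varphi^*\omega_\cP+R.
\end{equation}

\section{The trees of a family of covers}\label{sec trees}

\subsection{Edges and their lengths}

The dual graph of a fibre of $\cP$ is a tree. Each node cuts the fibre into two parts, and the degrees of $\Br$ on these parts add up to $b$. Orient the corresponding edge toward a part of degree at least $b/2$. A finite oriented tree has a vertex with no outgoing edge. We choose such a vertex in each fibre, and call it the \textit{root}.

\begin{defi}
An \textit{edge} $e$ is either a node of a fibre of $\cP$, called a \textit{bounded edge}, or a branch section, called a \textit{leg}. We attach to it a curve $P_e\subset\cP$, a Cartier divisor $\Xi_e$, a \textit{length} $\ell_e$ and a \textit{weight} $j_e$.
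\begin{itemize}[label=-]
\item For a bounded edge, $P_e$ is the part of the fibre cut off by $e$ that does not contain the root, $\ell_e$ is the thickness, $\Xi_e=\ell_eP_e$, and $j_e=\Br\cdot P_e$.
\item For a leg, $P_e=\Xi_e$ is the section, $\ell_e=\Xi_e^2$, and $j_e$ is its multiplicity in $\Br$.
\end{itemize}
\end{defi}

The length of a leg can be negative. By the choice of the root, every bounded edge satisfies
\begin{equation}\label{eq half}
j_e\leq b/2.
\end{equation}

For a bounded edge we have $\Xi_e^2=-\ell_e$. If $e$ and $e'$ are distinct bounded edges, then $\Xi_e\cdot\Xi_{e'}=0$. Indeed, either the two curves are disjoint, or one contains the other, say $P_{e'}\subset P_e$, and then $\Xi_e$ is a multiple of the whole fibre near $P_{e'}$. Finally, adjunction gives $\omega_\cP\cdot\Xi_e=-\ell_e$ for both kinds of edges.

Let $F$ be the class of a fibre. In the space of numerical classes of $\QQ$-divisors on $\cP$, the orthogonal complement of the $\Xi_e$, for $e$ bounded, has dimension $2$. It has a basis $(A,F)$ with $A\cdot F=1$ and $A^2=0$. We set
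$$J=\sum_e\ell_ej_e.$$
Unless stated otherwise, sums over $e$ run over all edges, legs included.

\begin{lem}\label{lem J}
We have $A\cdot\omega_\cP=0$, $\ 2A\cdot\Br=J$, and $\sum_e\ell_ej_e^2=bJ$.
\end{lem}

\begin{proof}
The class $\omega_\cP-\sum_{e\text{ bounded}}\Xi_e$ lies in the span of $A$ and $F$. It has degree $-2$ on the fibres, and its square is zero, since $\omega_\cP^2=-\delta_\cP$ by \eqref{eq RR}. It is thus equal to $-2A$, which gives the first identity.

The divisor $D=\sum_ej_e\Xi_e$ is also orthogonal to $\Xi_e$ for every bounded $e$. Hence
$$2A\cdot\Br=2A\cdot D=-\omega_\cP\cdot D=J.$$
It follows that $D\equiv bA+\frac J2F$, and $D^2=bJ$. On the other hand, $D^2=D\cdot\Br=\sum_e\ell_ej_e^2$.
\end{proof}

\subsection{Blocks}

\begin{defi}
A \textit{block} over $e$ is a connected component $O$ of $\varphi^{-1}(P_e)$. It has a \textit{degree} $m$, a \textit{weight} $j$, and a rational number $\rho$.
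\begin{itemize}[label=-]
\item If $e$ is bounded, let $\mu_1,\dots,\mu_c$ be the ramification indices at the points of $O$ above the node $e$. Then $m=\sum\mu_i$, $\ j=R\cdot O$ and $\rho=\sum1/\mu_i$.
\item If $e$ is a leg, $m$ is the ramification index along $O$, $\ j=m-1$ and $\rho=1/m$.
\end{itemize}
A block is a \textit{tail} if $j=m-1$. We set $d=0$ for tails and $d=\rho$ for the other blocks.
\end{defi}

The degrees of the blocks over $e$ add up to $n$, and their weights add up to $j_e$. All the blocks over legs are tails. Let $O$ be a block of arithmetic genus $h$ over a bounded edge. By \eqref{eq hurwitz},
\begin{equation}\label{eq block}
2h-2+c=\omega_\cC\cdot O=j-m .
\end{equation}
So $O$ is a tail exactly when it is a tree of rational curves meeting the rest of the fibre in one point. Otherwise $j\geq m\geq2$ and $c\leq j-m+2$.

\begin{expl}
Suppose that $P_e$ meets two simple branch sections and no other. If the two transpositions are disjoint, there are two tails of degree $2$. If they share one letter, there is a tail of degree $3$. If they are equal, there is a block with $m=j=\rho=2$, which produces a node in the stable model. The remaining blocks are tails of degree $1$.
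\end{expl}

\subsection{The invariants as sums over blocks}

For a function $q$ on blocks, we write
$$\tot{q}=\sum_e\ell_e\sum_{O\text{ over }e}q(O).$$
For instance $J=\tot j$. The quotient $j^2/(m-1)$ is taken to be $0$ when $m=1$.

\begin{prop}\label{prop invariants}
We have $12\lambda=\tot{\rho-m}$ and $\delta\leq\tot d$.
\end{prop}

\begin{proof}
A ramification section of index $m$ over a leg $e$ has self-intersection $\ell_e/m$. Its contribution to $2\varphi^*\omega_\cP\cdot R+R^2$ is therefore
$$\ell_e\left(-2(m-1)+\frac{(m-1)^2}{m}\right)=\ell_e\left(\frac1m-m\right).$$
A bounded edge contributes $-n\ell_e$ to $(\varphi^*\omega_\cP)^2$ and $\ell_e\sum_O\rho$ to $\delta_\cC$. The first formula follows from \eqref{eq RR} and \eqref{eq hurwitz}.

The fibres of the minimal resolution of $\cC$ have $\delta_\cC$ nodes in all, and $S$ is obtained from this resolution by contracting $(-1)$-curves. A tail over a bounded edge is entirely contracted, together with the chain that joins it to the rest of the fibre. The $\ell_e\rho$ nodes above its point of attachment thus disappear. This gives the inequality.
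\end{proof}

For simply branched covers, the first formula is that of \cite{KKZ} and \cite{GK1}.

\section{Positivity and slope inequalities}\label{sec statements}

\subsection{Two sources of positivity}

The lengths that occur in a complete family are subject to inequalities. The first two come from the Hodge index theorem.

\begin{prop}\label{prop hodge}
Assume \textup{(T)}. Define $h_1$ and $h_2$ by
$$\tot{\frac{j^2}{m}}=\frac{bJ}{n}-h_1,\qquad
\tot{\frac{j^2}{m(m-1)}}=\frac{bJ}{n(n-1)}-\frac{2h_1}{n-2}-h_2 .$$
Then $h_1\geq0$ and $h_2\geq0$.
\end{prop}

The next one requires a balanced cover. We call a block \textit{large} if $m>n/2$. There is at most one large block over each edge.

\begin{prop}\label{prop maroni}
Assume that $\varphi:C\to\PP^1$ is balanced. Set $p=\frac{j(j-2m+2)}{8(m-1)}$ for large blocks with $j>2m-2$, and $p=0$ for the other blocks. Then
$$\lambda+\tot p\ \leq\ \frac{g}{4(n-1)}\,J .$$
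\end{prop}

\begin{rem}
Proposition \ref{prop maroni} expresses the effectivity of the Maroni divisor, with a boundary correction. The idea of improving the boundary terms by twisting with components of the singular fibres is taken from G.~van der Geer and A.~Kouvidakis \cite{GK2}.
\end{rem}

\subsection{Statement of the results}

\begin{theo}\label{thm general}
Let $n\geq3$ and $g\geq n(n-1)/2$. Let $f$ be a semistable fibration of genus $g$ whose geometric generic fibre has a degree $n$ map to $\PP^1$ satisfying \textup{(T)}. Then
$$\delta\leq\frac{12n(2g+n-1)}{2(2n-1)g+(n-1)(n-2)}\,\lambda,
\quad\text{that is,}\quad
K_f^2\geq\frac{24(n-1)(g-1)}{2(2n-1)g+(n-1)(n-2)}\,\lambda .$$
\end{theo}

\begin{rem}
Every primitive permutation group of degree $4$, $6$ or $8$ is doubly transitive \cite{DM}. So for $n\leq8$ the theorem applies to all the covers that do not factor. For prime $n$ it applies to all covers.
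\end{rem}

\begin{theo}\label{thm balanced}
In the situation of Theorem \ref{thm general}, assume that the cover is balanced. Then
$$\delta\leq\left(6+\frac{2}{n-1}+\frac{2n}{g}\right)\lambda,
\quad\text{that is,}\quad
K_f^2\geq\left(6-\frac{2}{n-1}-\frac{2n}{g}\right)\lambda .$$
\end{theo}

\begin{coro}\label{coro general}
Let $n\geq3$, and let $g\geq n(n-1)/2$ be divisible by $n-1$. The closure in $\mathcal M_g$ of the locus of simply branched $n$-sheeted covers of $\PP^1$ has a dense open subset $U$ with the following property: the bound of Theorem \ref{thm balanced} holds for every semistable fibration whose general fibre lies in $U$.
\end{coro}

Indeed, the Hurwitz space of simply branched covers is irreducible, being balanced is an open condition, and Example \ref{ex quadric} provides a balanced cover.

\section{Proof of the results}\label{sec proofs}

\subsection{The Hodge index theorem on the Galois closure}

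\begin{proof}[Proof of Proposition \ref{prop hodge}]
We use divisors on $\cX$ with coefficients in $V$. Their product is defined by the intersection form and the scalar product of $V$, and is divided by $|G|$. If such a divisor has degree $0\in V$ on the generic fibre, then its square is nonpositive. This is the Hodge index theorem, applied to each coordinate in an orthonormal basis of $V$.

Let $e$ be an edge and let $\Theta$ be a connected component of the preimage of $P_e$ in $\cX$. Let $G_\Theta$ be its stabilizer, and let $\Xi_\Theta$ be the part of the pull-back of $\Xi_e$ that is supported on $\Theta$. The orbits of $G_\Theta$ on $\{1,\dots,n\}$ correspond to the blocks over $e$, and the size of an orbit is the degree of its block. Define $w_\Theta\in V$ by
$$w_\Theta(\{x,y\})=\begin{cases} j\big/\binom m2&\text{if $x$ and $y$ lie in the orbit of a block of degree $m$ and weight $j$},\\ 0&\text{if they lie in different orbits.}\end{cases}$$
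We have $w_{\gamma\Theta}=\gamma w_\Theta$ for $\gamma\in G$, and $G$ permutes the components over $e$ transitively. So the number $|\Pi_iw_\Theta|^2$ only depends on $e$, and we denote it by $N_i(e)$. For $i=1,2$, consider
$$D_i=\sum_eD_{i,e},\qquad D_{i,e}=\sum_{\Theta\text{ over }e}\Xi_\Theta\otimes\Pi_iw_\Theta .$$

If $e$ is a leg, $\Theta$ is a section, $G_\Theta$ is its cyclic inertia group, and $\Xi_\Theta=|G_\Theta|\,\Theta$. Moreover $w_\Theta$ is the function $w_{G_\Theta}$ of Lemma \ref{lem uniform}. By this lemma, $D_{i,e}$ has degree zero on the generic fibre. The other terms are vertical. Hence
$$D_i^2\leq0 .$$

We now compute this square. The pull-back of $\Xi_e$ has square $|G|\,\Xi_e^2$, so that $D_{i,e}^2=N_i(e)\,\Xi_e^2$. This equals $\ell_eN_i(e)$ for a leg and $-\ell_eN_i(e)$ for a bounded edge. Distinct legs give disjoint divisors. Distinct bounded edges give orthogonal divisors, by the argument used for $\Xi_e\cdot\Xi_{e'}$.

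There remain the products between a bounded edge $e$ and the legs. Fix $\Theta$ over $e$, and set
$$\overline w_\Theta=\frac{1}{|G_\Theta|}\sum_\Sigma|G_\Sigma|\,w_\Sigma,$$
where $\Sigma$ runs over the sections of $\cX$ that lie over a leg and meet $\Theta$. For these sections, $\Xi_\Theta\cdot\Xi_\Sigma=\ell_e|G_\Sigma|$. As there are $|G|/|G_\Theta|$ components over $e$, we get
$$D_{i,e}\cdot\sum_{e'\text{ leg}}D_{i,e'}=\ell_e\,(\Pi_i\overline w_\Theta,\Pi_iw_\Theta).$$
Since $G_\Sigma\subset G_\Theta$, the function $\overline w_\Theta$ is supported on pairs contained in an orbit of $G_\Theta$. Consider the orbit of a block $O$. The sum of $w_\Sigma$ over the pairs in this orbit is the total ramification of $O$ over the leg below $\Sigma$. Each leg that meets $P_e$ has $|G_\Theta|/|G_\Sigma|$ sections above it that meet $\Theta$. So the sum of $\overline w_\Theta$ over the pairs in the orbit is the weight of $O$.

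It follows that $w_\Theta$ is the average of $\overline w_\Theta$ under the group of all permutations that preserve each orbit of $G_\Theta$. This averaging is an orthogonal projection, and it commutes with $\Pi_i$. Hence $(\Pi_i\overline w_\Theta,\Pi_iw_\Theta)=N_i(e)$. A bounded edge thus contributes $2\ell_eN_i(e)-\ell_eN_i(e)$, and
$$\sum_e\ell_eN_i(e)=D_i^2\leq0 .$$

Finally, we have
$$|w_\Theta|^2=\sum_{O\text{ over }e}\frac{2j^2}{m(m-1)},\qquad|Mw_\Theta|^2=\sum_{O\text{ over }e}\frac{4j^2}{m},$$
and the values of $w_\Theta$ add up to $j_e$. By \eqref{eq projections} and Lemma \ref{lem J},
$$\sum_e\ell_eN_1(e)=-\frac{4h_1}{n-2},\qquad
\sum_e\ell_eN_2(e)=2\tot{\frac{j^2}{m(m-1)}}-\frac{2bJ}{n(n-1)}+\frac{4h_1}{n-2}=-2h_2 .$$
The result follows.
\end{proof}

\subsection{The defect of a block}

Let $s$ be a real number such that
$$6\leq s\leq s_0:=\frac{6n}{n-1}.$$
Notice that $s_0\leq9$. For $m\geq2$, set
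$$c_m=\frac{12-s}{m-1}-\frac sm=\frac{12-s}{m(m-1)}+\frac{12-2s}{m}.$$
We define the \textit{defect} of a block by
$$\Phi_s=(3s-12)j+c_mj^2+s(\rho-m)-12d,$$
with $\Phi_s=0$ if $m=1$.

\begin{lem}\label{lem master}
Assume \textup{(T)}. Then
$$12(s\lambda-\delta)\ \geq\ \tot{\Phi_s}-(3s-12+bc_n)\,J .$$
\end{lem}

\begin{proof}
By Propositions \ref{prop invariants} and \ref{prop hodge},
$$\tot{\Phi_s}=(3s-12+bc_n)J-(12-s)h_2-\frac{12n-2(n-1)s}{n-2}\,h_1+12\big(s\lambda-\tot d\big).$$
The terms in $h_1$ and $h_2$ are nonpositive because $s\leq s_0$. Moreover $\tot d\geq\delta$.
\end{proof}

We have to bound the defects from below. For $2\leq m\leq n$, consider the polynomial
$$q_m(x)=(3s-12)x+c_mx^2-12m .$$

\begin{lem}\label{lem defect}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A tail has defect $0$.
\item A block with $j\leq2m-2$ has nonnegative defect.
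\item A block that is not a tail has defect at least $q_m(j)$.
\item For $2\leq m\leq n$, we have $q_m(2m-2)\geq0$ and $c_m\geq c_n$.
\end{enumerate}
\end{lem}

\begin{proof}
For a tail with $m\geq2$, we have $j=m-1$, $\rho=1/m$ and $d=0$, so that
$$\Phi_s=(m-1)\left(3s-12+12-s-\frac{s(m-1)}{m}-\frac{s(m+1)}{m}\right)=0 .$$
This proves (i). For any other block, $d=\rho\leq m$, and (iii) follows since $s<12$.

Consider a block that is not a tail, and write $j=m+r$ with $r\geq0$. Rearranging the definition gives
\begin{equation}\label{eq defect}
\Phi_s=(12-s)\left(r+1+\frac{(r+1)^2}{m-1}-\rho\right)-\frac{s\,r^2}{m}.
\end{equation}
Assume that $r\leq m-2$, and set $y=m-2-r$. By convexity, the inverses of the $c$ parts of a partition of $m$ add up to at most $c-1+\frac1{m-c+1}$. This expression increases with $c$, and $c\leq r+2$ by \eqref{eq block}. Hence
\begin{equation}\label{eq rho}
\rho\leq r+1+\frac1{y+1}.
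\end{equation}
If $m=2$, then $r=y=0$, and $\Phi_s\geq0$. If $m\geq3$, the inequality $s\leq s_0\leq\frac{6m}{m-1}$ gives
\begin{equation}\label{eq s}
\frac sm\leq\frac{12-s}{m-2}.
\end{equation}
Therefore
$$\frac{\Phi_s}{12-s}\geq\frac{(r+1)^2}{m-1}-\frac{r^2}{m-2}-\frac1{y+1}
=\frac{y}{y+1}-\frac{y^2}{(m-1)(m-2)}.$$
This is nonnegative because $0\leq y\leq m-2$, which proves (ii).

The number $q_m(2m-2)$ is the value of \eqref{eq defect} for $r=m-2$ and $\rho=m$. These values satisfy \eqref{eq rho}, so the same computation shows that it is nonnegative. Last, \eqref{eq s} says that $c_{m-1}\geq c_m$ for $3\leq m\leq n$.
\end{proof}

By (i), the legs do not contribute to $\tot{\Phi_s}$, so that the sign of their lengths does not matter. Only the blocks with $j>2m-2$ remain to be studied, and they satisfy $j\leq b/2$ by \eqref{eq half}. We shall use the following observation.
\begin{itemize}
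\item[$(\ast)$] A polynomial of degree at most $2$ with positive linear coefficient is either concave or increasing on $[0,\infty)$. If it is nonnegative at both ends of an interval in $[0,\infty)$, it is nonnegative on the whole interval.
\end{itemize}

\subsection{The general bound}

\begin{proof}[Proof of Theorem \ref{thm general}]
We choose $s$ such that $3s-12+bc_n=0$. The solution is
$$s=\frac{12n(b-n+1)}{(2n-1)b-3n(n-1)}=\frac{12n(2g+n-1)}{2(2n-1)g+(n-1)(n-2)}.$$
It satisfies $s>6$, and $s\leq s_0$ is equivalent to $g\geq n(n-1)/2$. Lemma \ref{lem master} gives
$$12(s\lambda-\delta)\geq\tot{\Phi_s}.$$
By Lemma \ref{lem defect}, it is enough to show that $q_m\geq0$ on $[2m-2,b/2]$ for $2\leq m\leq n$.

For our choice of $s$, we have $q_n(x)=(3s-12)\,x\,(1-x/b)-12n$, which increases on $[0,b/2]$. Moreover $2n-2\leq b/2$, since $g\geq n-1$. Using Lemma \ref{lem defect} (iv), we find
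$$q_m(b/2)\geq q_n(b/2)\geq q_n(2n-2)\geq0 .$$
We also have $q_m(2m-2)\geq0$, and we conclude by $(\ast)$.
\end{proof}

\subsection{The bound for balanced covers}

\begin{proof}[Proof of Proposition \ref{prop maroni}]
On the generic fibre, $\varphi_*\cO_C/\cO_{\PP^1}\simeq\cO(-k)^{\oplus(n-1)}$ with $k-1=\frac g{n-1}$. Choose a leg, add to it the $\Xi_e$ for the bounded edges $e$ such that $P_e$ meets this leg, and multiply the sum by $k-1$. We get a line bundle $N_0$ on $\cP$ that has degree $k-1$ on the roots and degree $0$ on the other components of the fibres. Thus $N_0\equiv(k-1)A+yF$ for some $y\in\QQ$.

Let $\mathcal E$ be the set of edges that carry a large block with $j>2m-2$. They are all bounded. For $e\in\mathcal E$, let $O_e$ be this block, let $W_e=\ell_eO_e$, and let $\tau_e=\lfloor\frac{j}{2m-2}\rfloor$. The divisor $W_e$ is Cartier, since it is a connected component of $\varphi^*\Xi_e$. Set
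$$N=N_0\Big(-\sum_{e\in\mathcal E}\tau_e\Xi_e\Big),\qquad\cL=\varphi^*N_0\Big(-\sum_{e\in\mathcal E}\tau_eW_e\Big).$$
Then $\cL=\varphi^*N(E)$ with $E=\sum\tau_e(\varphi^*\Xi_e-W_e)$ effective, so that $N$ is a subsheaf of $\varphi_*\cL$. Let $\cQ$ be the quotient.

We claim that $\cQ$ has no $\cO_B$-torsion. Let $P$ be a component of a fibre of $\cP$. The curves $P_e$, $e\in\mathcal E$, that contain $P$ are nested. The corresponding blocks $O_e$ are nested too, because a block that contains a large block is large. Choose a component of the fibre of $\cC$ above $P$ inside the smallest of these blocks, or any component above $P$ if there are none. This component is not contained in $E$. So a rational section of $N$ that is regular as a section of $\varphi_*\cL$ has no pole along $P$. Since $\cP$ is normal, this proves the claim.

On the generic fibre, $\cQ$ is $\cO(-1)^{\oplus(n-1)}$, which has no cohomology. Denote by $\pi$ the projections to $B$. Then $\pi_*\cQ=0$ by the claim, and $R^1\pi_*\cQ$ has finite length. Hence
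\begin{equation}\label{eq degrees}
\deg R\pi_*\cL-\deg R\pi_*N\leq0 .
\end{equation}

We compute both terms with \eqref{eq RR}. The $W_e$ are orthogonal to each other and to $\varphi^*N_0$. They satisfy $W_e^2=-m\ell_e$ and, by \eqref{eq block}, $W_e\cdot\omega_\cC=(j-m)\ell_e$. Lemma \ref{lem J} and \eqref{eq hurwitz} give $\varphi^*A\cdot\omega_\cC=J/2$. As $n(k-1)+1-g=k$, we get
\begin{align*}
\deg R\pi_*\cL&=\lambda+ky-\frac{(k-1)J}{4}+\frac12\sum_{e\in\mathcal E}\ell_e\big(\tau_e(j-m)-\tau_e^2m\big),\\
\deg R\pi_*N&=ky-\frac12\sum_{e\in\mathcal E}\ell_e(\tau_e^2+\tau_e).
\end{align*}
So \eqref{eq degrees} becomes
$$\lambda+\frac12\sum_{e\in\mathcal E}\ell_e\,\tau_e\big(j-(\tau_e+1)(m-1)\big)\leq\frac{(k-1)J}{4}.$$
Write $\frac j{2m-2}=\tau_e+\varepsilon$ with $0\leq\varepsilon<1$. Then
$$\tfrac12\,\tau_e\big(j-(\tau_e+1)(m-1)\big)=p+\tfrac12(m-1)\,\varepsilon(1-\varepsilon)\geq p,$$
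and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm balanced}]
We now take $s=s_0$, and set $\eta=\frac{n(n-1)}{2g}\in(0,1]$. We have
$$3s-12=\frac{6(n+2)}{n-1},\qquad c_m=\frac{6(n-2m)}{(n-1)m(m-1)},\qquad 3s-12+bc_n=-\frac{12g(1-\eta)}{(n-1)^2}.$$
Lemma \ref{lem master} and Proposition \ref{prop maroni} give
$$12(s_0\lambda-\delta)\geq\frac{48(1-\eta)}{n-1}\,\lambda+\tot{\Psi},\qquad\text{where }\ \Psi=\Phi_{s_0}+\frac{48(1-\eta)}{n-1}\,p .$$
Moreover,
$$s_0-\frac{4(1-\eta)}{n-1}=6+\frac2{n-1}+\frac{2n}g .$$
The function $\Psi$ vanishes on tails, so it is enough to prove that $\Psi\geq0$ for the other blocks. If $j\leq2m-2$, this is Lemma \ref{lem defect} (ii). If $j>2m-2$ and the block is not large, then $c_m\geq0$, and $\Psi\geq q_m(j)\geq q_m(2m-2)\geq0$.

Assume that the block is large and that $2m-2<j\leq b/2$. By Lemma \ref{lem defect} (iii), we have $\Psi\geq\frac6{n-1}\,\widetilde q_m(j)$, where
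\begin{align*}
\widetilde q_m(x)&=\frac{n-1}{6}\,q_m(x)+(1-\eta)\,\frac{x(x-2m+2)}{m-1}\\
&=(n+2\eta)x+\frac{n/m-1-\eta}{m-1}\,x^2-2m(n-1).
\end{align*}
The first line shows that $\widetilde q_m(2m-2)\geq0$. For $m<n$, the coefficient of $x^2$ in $\widetilde q_m-\widetilde q_n$ is
$$\frac{n-m}{m-1}\left(\frac1m-\frac\eta{n-1}\right)\geq0,$$
so that $\widetilde q_m\geq\widetilde q_n$. Finally, with $k=1+\frac g{n-1}$, we have $b/2=(n-1)k$ and $\eta=\frac n{2(k-1)}$. Hence
$$\widetilde q_n(b/2)=(n-1)(k-2)(n-\eta k)=\frac{n(n-1)(k-2)^2}{2(k-1)}\geq0 .$$
So $\widetilde q_m$ is nonnegative at both ends of $[2m-2,b/2]$, and we conclude by $(\ast)$.
\end{proof}

\section{Examples}\label{sec examples}

We first give families for which the two bounds are equalities. We then show that condition (T) cannot simply be dropped.

\begin{expl}\label{ex spectral}
Let $n\geq3$ and $a\geq2$. Consider the curves
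$$z^n+u_1z^{n-1}+\cdots+u_n=0,\qquad u_i\in H^0(\PP^1,\cO(ia)),$$
in the total space of $\cO_{\PP^1}(a)$. They are connected, of arithmetic genus $g=(n-1)(na-2)/2\geq(n-1)^2$. Their dualizing sheaf is the pull-back of $\cO((n-1)a-2)$, which is ample.

The $2$-jet of the equation at a given point is arbitrary. So the general curve is smooth, and the curves with a singularity other than a node form a locus of codimension at least $2$. Monic polynomials with at most $n-2$ distinct roots have codimension $2$, so the general curve is simply branched, with monodromy $\Sym_n$. Its gonality is $n$ by the Castelnuovo--Severi inequality.

Now let the $u_i$ be general sections of $\cO(ia,i)$ on $\PP^1\times B$, with $B=\PP^1$. The same equation defines a surface in the total space of $\cO(a,1)$. By the codimension count above, it is a family of stable curves over $B$, and its minimal resolution is a semistable fibration $f$. The relative dualizing sheaf is the pull-back of $\cO((n-1)a-2,n-1)$, and its direct image on $B$ is $\bigoplus_{i=1}^{n-1}\cO(i)^{\oplus(ia-1)}$. Thus
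$$K_f^2=2n(n-1)\big((n-1)a-2\big),\qquad\lambda=\frac{n(n-1)}6\big((2n-1)a-3\big).$$
Since $2g-2=n((n-1)a-2)$, we get
$$\frac{K_f^2}{\lambda}=\frac{12((n-1)a-2)}{(2n-1)a-3}=\frac{24(n-1)(g-1)}{2(2n-1)g+(n-1)(n-2)}.$$
This is equality in Theorem \ref{thm general}.
\end{expl}

\begin{expl}\label{ex quadric}
Let $n,k\geq3$, and take a general pencil in $|\cO(k,n)|$ on $\PP^1\times\PP^1$. Its members have genus $g=(n-1)(k-1)$. The general one is a simply branched cover of degree $n$ of the first factor, with $\varphi_*\cO_C/\cO\simeq\cO(-k)^{\oplus(n-1)}$, so that it is balanced. Blowing up the $2nk$ base points gives a semistable fibration with $\lambda=g$ and $\delta=2nk+4g$. Hence
$$\frac\delta\lambda=6+\frac2{n-1}+\frac{2n}g .$$
This is equality in Theorem \ref{thm balanced}.
\end{expl}

\begin{expl}
Let $E$ be an elliptic curve, and let $L$ be the exterior product of a line bundle of degree $g-1$ on $E$ with $\cO_{\PP^1}(1)$. The double cover of $E\times\PP^1$ branched along a general member of $|2L|$ is a semistable fibration of genus $g$ over $\PP^1$, with $K_f^2=4(g-1)$ and $\lambda=g-1$. Its generic fibre has a map of degree $4$ to $\PP^1$ that factors through $E$. For $g>6$, its slope is below the bound of Theorem \ref{thm general} for $n=4$.
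\end{expl}

\begin{expl}
For small $n$, the lower bounds for the slope are as follows.
$$\renewcommand{\arraystretch}{2.2}
\begin{array}{c|cccc}
n&3&4&5&6\\\hline
\text{range}&g\geq3&g\geq6&g\geq10&g\geq15\\
\text{$\varphi$ does not factor}&\dfrac{24(g-1)}{5g+1}&\dfrac{36(g-1)}{7g+3}&\dfrac{16(g-1)}{3g+2}&\dfrac{60(g-1)}{11g+10}\\
\text{$\varphi$ is also balanced}&5-\dfrac6g&\dfrac{16}3-\dfrac8g&\dfrac{11}2-\dfrac{10}g&\dfrac{28}5-\dfrac{12}g
\end{array}$$
\end{expl}

\end{document}
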